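\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Sph}{\mathbb S^3}
\newcommand{\cP}{\mathsf{P}}
\newcommand{\cNP}{\mathsf{NP}}
\newcommand{\cNC}{\mathsf{NC}}
\newcommand{\cL}{\mathsf{L}}
\newcommand{\lk}{\operatorname{lk}}

\title{\scshape Recognising the Unknot and the 3-Sphere is P-hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

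\begin{document}
\maketitle

\begin{abstract}
We prove that it is $\cP$-hard to decide whether a knot diagram represents the unknot, and whether a triangulated $3$-manifold is the $3$-sphere. Hence neither problem has a fast parallel algorithm unless $\cP=\cNC$, or a logarithmic space algorithm unless $\cP=\cL$. The proof turns a Boolean circuit into a Seifert surface shaped like a tree, whose branches block one another and can all be retracted precisely when the circuit outputs true.
\end{abstract}

\section{Introduction}

Can one tell whether a knot diagram represents the unknot using very little memory, or in very little time on many processors? This asks whether Unknot Recognition belongs to the class $\cL$ (logarithmic space) or to the class $\cNC$ (polylogarithmic time on polynomially many processors). The same question arises for Sphere Recognition, where one has to decide whether a triangulated $3$-manifold is homeomorphic to $\Sph$.

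\vspace{.3cm}

Upper bounds for these two problems have a long history. Haken \cite{Hak61} gave the first algorithm for Unknot Recognition. Hass, Lagarias and Pippenger \cite{HLP99} placed the problem in $\cNP$, and Lackenby \cite{Lac21} placed it in co-$\cNP$. Sphere Recognition is decidable by work of Rubinstein and Thompson \cite{Tho94}. It lies in $\cNP$ \cite{Iva08,Sch11} and, under the generalised Riemann Hypothesis, in co-$\cNP$ \cite{Zen18}. So neither problem is expected to be $\cNP$-hard.

\vspace{.3cm}

Much less is known about lower bounds. Several neighbouring problems are $\cNP$-hard, such as computing the genus of a knot in a general $3$-manifold \cite{AHT06}, finding a trivial sublink, or minimising the number of moves in a simplification \cite{MRST21,TT26}. These results do not apply to the recognition problems themselves. We know of no earlier result that excludes, under a standard assumption, an algorithm in $\cL$ for either of them. One dimension lower such an algorithm exists: Burton, Elder, Kalka and Tillmann \cite{BEKT16} showed that surfaces can be recognised in logarithmic space.

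\vspace{.3cm}

A natural plan for a parallel algorithm in dimension three runs as follows.
\begin{enumerate}
\item Let each processor look for a simplification of the diagram, or of a surface spanning the knot.
\item Carry out many of these simplifications at once and repeat, hoping that a few rounds suffice.
\end{enumerate}
We show that neither this plan nor any other can succeed, unless every problem in $\cP$ can be parallelised. Throughout, \emph{$\cP$-hard} refers to many-one reductions computable in logarithmic space; see \cite{GHR95} for background.

\begin{theorem}\label{main}
Both of the following problems are $\cP$-hard.
\begin{enumerate}[(i)]
\item Decide whether a given knot diagram represents the unknot. This remains $\cP$-hard for knots with Alexander polynomial $1$.
\item Decide whether a given triangulated closed $3$-manifold is homeomorphic to $\Sph$. This remains $\cP$-hard for integral homology spheres.
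\end{enumerate}
\end{theorem}

\begin{corollary}
If Unknot Recognition or Sphere Recognition lies in $\cNC$, then $\cP=\cNC$. If one of them lies in $\cL$, then $\cP=\cL$.\qed
\end{corollary}

The lower bound passes to knot equivalence and to computing the genus of a knot in $\Sph$. Theorem \ref{main} does not decide whether the two recognition problems can be solved in polynomial time. If they can, it shows that they are $\cP$-complete.

Our surface resembles a construction of Carmesin and Lichev \cite{CL20}. To defeat a greedy approach to Sphere Recognition, they thread a spanning tree through a cubical grid so that every attempted contraction is obstructed by a knot tied in some part of that same tree. They call such a tree entangled. Similarly, our surface is a thickened tree, and each way of simplifying it is obstructed by another of its branches. Like the spine of their tree, each of our branches carries two overhand knots, a device we borrow to stop discs from running along it. The new feature is that our obstructions are conditional. An obstruction disappears once the branch that causes it has been retracted, and this lets the surface evaluate a circuit. We use no theorem from \cite{CL20}.

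Two further ingredients have precedents. A punctured torus that can be cancelled along either of two discs is the capped torus of $4$-manifold topology \cite{FQ90}. Commutators have been used to express monotone Boolean functions by curves, for example in \cite{DDM14}, but there the length of the curve is multiplied at each level of the circuit. Circuits have also been encoded in knots by Kuperberg and Samperton \cite{KS21}, who prove that counting representations of knot groups is hard. Their reduction controls the number of representations into a fixed finite group, whereas we have to control whether the knot is trivial.

The paper is organised as follows. Section \ref{sec2} introduces the surfaces we work with and reduces Theorem \ref{main} to one topological theorem and two algorithmic lemmas. These are proved in Sections \ref{sec3}, \ref{sec4} and \ref{sec5}. Section \ref{sec6} lists some open questions.

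\section{Precise statement of the results}\label{sec2}

We first describe the construction informally. Take a disc and attach long bands to it, one for each gate of a circuit. Close off each band with a small punctured torus. Such a torus can be compressed along either of two discs, after which its band can be pulled back into the central disc. To prevent this, we lead other bands through the two discs. A band can now be retracted as soon as one of its two discs is clear, and retracting it may clear further discs. We shall prove that the boundary of the surface is unknotted if and only if this process removes every band.

The combinatorics of the process is captured by the following definition.

\begin{definition}
A \emph{blocking system} $S$ consists of a finite set $V$ of \emph{nodes} and, for every node $v$, two subsets $A_v,B_v\subseteq V$. We write $I_v=A_v\cup B_v$. For $W\subseteq V$, the \emph{subsystem} $S[W]$ has node set $W$ and the sets $A_v\cap W$ and $B_v\cap W$. To \emph{delete} a node $v$ is to pass to $S[V\setminus\{v\}]$.
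\begin{itemize}
\item A node $v$ is \emph{free} if $A_v$ or $B_v$ is empty.
\item $S$ is \emph{solvable} if it can be reduced to the empty system by deleting free nodes one at a time.
\item $S$ is \emph{entangled} if $V$ is nonempty and no node is free.
\item $S$ is \emph{tidy} if $A_v\cap B_v=\emptyset$ for all $v$, and the nodes can be coloured black and white so that, for every $v$, all nodes of $I_v$ have the colour opposite to that of $v$.
\end{itemize}
\end{definition}

Subsystems of tidy systems are tidy.

\begin{observation}\label{core}
A blocking system with an entangled subsystem is not solvable. A blocking system that is not solvable can be reduced to an entangled subsystem by deleting free nodes.
\end{observation}
\begin{proof}
If $S[W]$ is entangled, then no node of $W$ is free as long as all nodes of $W$ are present. So no node of $W$ is ever deleted. For the second claim, delete free nodes for as long as there are any.
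\end{proof}

All topology in this paper is piecewise linear. A \emph{head} is a once-punctured torus $T\subseteq\Sph$ together with two discs, its \emph{caps}, with the following properties.
\begin{itemize}
\item Each cap meets $T$ exactly in its own boundary circle, which lies in the interior of $T$.
\item The two boundary circles cross in exactly one point, and the caps have no other point in common.
\item The two caps leave $T$ on opposite sides.
\end{itemize}
For example, puncture the standard torus in $\Sph$ and take a meridian disc in each of the two solid tori it bounds. A head collapses onto the union of its caps, so its regular neighbourhood is a ball.

Let $b$ be a band in a surface $F\subseteq \Sph$. An \emph{overhand ball} for $b$ is a $3$-ball that meets $F$ in a sub-band of $b$, such that its boundary sphere crosses $F$ transversally in the two end arcs of this sub-band, and such that the core of the sub-band closes up to a trefoil along the sphere.

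\begin{definition}\label{real}
A \emph{realisation} of a blocking system $S$ is a surface $F\subseteq\Sph$ that is the union of a disc (the \emph{base}), punctured tori $T_v$ and bands (the \emph{stems}), one torus and one stem for each node $v$. Each $T_v$ comes with two caps $R^A_v$ and $R^B_v$ that make it a head. We require the following.
\begin{enumerate}[(R1)]
\item The base and the heads, including their caps, are pairwise disjoint. The stem of $v$ joins an arc in the boundary of the base to an arc in $\partial T_v$. The stems are pairwise disjoint and do not meet the base or the tori anywhere else.
\item If $u\in A_v$, then the stem of $u$ meets $R^A_v$ transversally in a single arc, which runs across the stem and lies in the interior of the cap. If $u\notin A_v$, they are disjoint. The same holds for $B_v$ and $R^B_v$.
\item Each stem has two overhand balls, and all its intersections with caps lie between them. All these balls are disjoint from each other and from the caps.
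\end{enumerate}
\end{definition}

Apart from this, the stems may be twisted, knotted and linked in any way. A realisation is an orientable surface of genus $|V|$ with connected boundary, so $\partial F$ is a knot. We record two simple properties of this knot.

\begin{observation}\label{retract}
Let $F$ be a realisation of $S$ and let $v$ be a free node. Removing $T_v$ and the stem of $v$ from $F$ gives a realisation of $S[V\setminus\{v\}]$ whose boundary is isotopic to $\partial F$.
\end{observation}
\begin{proof}
What remains is clearly a realisation $F'$ of the subsystem. As $v$ is free, one of its caps meets $F$ only in its boundary circle. Compress $F$ along this cap. This does not change $\partial F$, and it turns $T_v$ into a disc. The new surface is embedded, and it is the union of $F'$ and a disc meeting $F'$ in one boundary arc. Pushing $\partial F$ across this disc gives $\partial F'$.
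\end{proof}

\begin{observation}\label{alex}
The boundary of any realisation has Alexander polynomial $1$.
\end{observation}
\begin{proof}
Orient the realisation $F$. The boundary circles of the caps form a basis of $H_1(F)$. Different heads lie in disjoint balls, so the Seifert matrix is block diagonal with one block for each head. Let $a$ and $b$ be the two circles of a head, where the cap of $a$ lies on the positive side. The push-offs $a^+$ and $b^-$ bound discs disjoint from the torus of the head. Hence $\lk(a^+,a)=\lk(a^+,b)=\lk(b^-,b)=0$. Since $a$ and $b$ cross once, the remaining entry of the block is $\pm1$. Every block therefore contributes a unit to the Alexander polynomial.
\end{proof}

The main step is a converse to Observation \ref{retract}. It is proved in Section \ref{sec3}.

\begin{theorem}\label{knotted}
If $F$ is a realisation of a tidy and entangled blocking system, then $\partial F$ is a nontrivial knot.
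\end{theorem}

The following two lemmas are proved in Sections \ref{sec4} and \ref{sec5}, respectively.

\begin{lemma}\label{hard}
It is $\cP$-hard to decide whether a tidy blocking system is solvable.
\end{lemma}

\begin{lemma}\label{build}
Given a tidy blocking system $S$, one can compute in logarithmic space a diagram of the boundary $K$ of some realisation of $S$, and a simplicial triangulation of the double cover of $\Sph$ branched along $K$.
\end{lemma}

We also need two classical facts about the double branched cover $\Sigma(K)$ of a knot $K$. By a theorem of Waldhausen \cite{Wal69}, $\Sigma(K)$ is homeomorphic to $\Sph$ if and only if $K$ is the unknot. Moreover, the order of $H_1(\Sigma(K);\mathbb Z)$ is the absolute value of the Alexander polynomial of $K$ at $-1$; see \cite[Chapter 8]{Rol76}.

\begin{proof}[Proof of Theorem \ref{main} assuming Theorem \ref{knotted}, Lemma \ref{hard} and Lemma \ref{build}]
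Let $S$ be a tidy blocking system and let $K$ be the knot given by Lemma \ref{build}. If $S$ is solvable, then repeated use of Observation \ref{retract} shows that $K$ is isotopic to the boundary of the base, so $K$ is the unknot. If $S$ is not solvable, then by Observations \ref{core} and \ref{retract}, $K$ is isotopic to the boundary of a realisation of an entangled subsystem. This subsystem is tidy, so $K$ is nontrivial by Theorem \ref{knotted}.

Thus $S$ is solvable if and only if $K$ is the unknot, and hence if and only if $\Sigma(K)$ is the $3$-sphere. By Observation \ref{alex}, $K$ has Alexander polynomial $1$, and so $\Sigma(K)$ is an integral homology sphere. Both parts now follow from Lemmas \ref{hard} and \ref{build}.
\end{proof}

We close this section by recalling the tool used to detect knottedness. A simple closed curve in a surface is \emph{essential} if it does not bound a disc in that surface. A \emph{compressing disc} for a Seifert surface $F$ is an embedded disc $D\subseteq \Sph$ such that $D\cap F=\partial D$ is an essential curve in the interior of $F$. The following is a standard consequence of the Loop Theorem; see \cite[Chapter 6]{Hem76}.

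\begin{lemma}\label{loop}
If a Seifert surface $F$ of a knot $K$ has no compressing disc, then $\pi_1(F)$ injects into the group of $K$.
\end{lemma}

\section{Proof of Theorem \ref{knotted}}\label{sec3}

In this section $S$ is a tidy and entangled blocking system and $F$ is a realisation of $S$. Orient $F$ and let $H=F\times[-1,1]$ be a thin product neighbourhood of $F$. Write $F^{\pm}=F\times\{\pm1\}$ and let $M$ be the closure of $\Sph\setminus H$. Our goal is the following lemma.

\begin{lemma}\label{incomp}
No essential curve in $F^+$ bounds a properly embedded disc in $M$.
\end{lemma}

\begin{proof}[Proof that Lemma \ref{incomp} implies Theorem \ref{knotted}]
Reversing the orientation of $F$ gives the same statement for $F^-$. A compressing disc leaves $F$ on one of its two sides, so $F$ has no compressing disc. By Lemma \ref{loop}, the group of $\partial F$ contains a free group of rank $2|V|\geq2$. The group of the unknot is cyclic, so $\partial F$ is nontrivial.
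\end{proof}

\textbf{Sketch of the proof of Lemma \ref{incomp}.} We cut a hypothetical disc along the caps and the boundaries of the overhand balls, and look at an innermost or outermost piece. If the boundary of this piece runs through an overhand knot, it is a trefoil. Otherwise it has nonzero linking number with a closed curve made of stems and heads, a curve that the piece cannot meet. Either way we reach a contradiction.

\vspace{.3cm}

\textbf{Screens and pieces.} A \emph{screen} is the intersection of $M$ with a cap or with the boundary of an overhand ball. We speak of \emph{cap screens} and \emph{sphere screens}. As $H$ is thin, the screens are pairwise disjoint and properly embedded in $M$.

A \emph{slit} is an arc in which a stem crosses a cap or the boundary of an overhand ball. A slit $\ell$ gives rise to a boundary circle $\partial(\ell\times[-1,1])$ of the corresponding screen, which we call a \emph{slit circle}. It meets each of $F^+$ and $F^-$ in one arc. A sphere screen is an annulus bounded by two slit circles. A cap screen is a planar surface bounded by slit circles and by one \emph{outer circle}. Of the two outer circles of a head, one lies in $F^+$ and the other in $F^-$.

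Cutting $F^+$ along the screens divides it into \emph{pieces}.

\begin{observation}\label{pieces}
Every piece is of one of the following kinds.
\begin{enumerate}[(a)]
\item The \emph{base piece}. It is a disc, it meets the first sphere screen of each stem in one arc, and it meets no other screen.
\item A \emph{rectangle} between two consecutive slits of a stem. Its two ends lie on different screens, unless it is the part of the stem inside an overhand ball.
\item The \emph{head piece} of a node $v$. It is a pair of pants. Two of its boundary circles are the two copies of the outer circle of $v$ in $F^+$. The third meets the last sphere screen of the stem of $v$ in one arc, and it meets no other screen.
\end{enumerate}
\end{observation}
\begin{proof}
By (R3), the first and the last slit of each stem lie on overhand balls. By (R2), a stem crosses each cap at most once. Finally, cutting a once-punctured torus along a non-separating circle gives a pair of pants.
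\end{proof}

\textbf{The handlebody $N$.} Thicken each cap $R$ to a thin product $R\times[-1,1]$. Let $N$ be the union of $H$ and the thickened caps, and let $Y$ be the closure of $\Sph\setminus N$. We identify $Y$ with the result of cutting $M$ along the cap screens. So each cap screen appears twice in $\partial Y$, while the sphere screens lie in $Y$.

For a node $v$, let $N_v$ be the union of its two thickened caps with the part of $H$ beyond the last slit of its stem. This is a regular neighbourhood of the head of $v$, hence a ball. Let $N_0$ be the ball formed by the part of $H$ that precedes the first slits of the stems. The rest of $N$ consists of $1$-handles, namely the stretches of the thickened stems between these balls. Let $\Gamma$ be the multigraph on $V\cup\{0\}$ with one edge for each $1$-handle.

The stem of a node $u$ traces a walk in $\Gamma$. It starts at $0$, passes through the nodes $v$ with $u\in I_v$, and ends at $u$. Since $S$ is tidy, we have $u\notin I_u$, and $u$ never lies in both $A_v$ and $B_v$. So this walk is a path, which we call the \emph{path of $u$}. In particular $\Gamma$ has no loops.

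\begin{lemma}\label{conn}
For every node $v$, the multigraph $\Gamma-v$ is connected.
\end{lemma}
\begin{proof}
Let $u\neq v$ be a node. If $u\notin I_v$, then the path of $u$ joins $0$ to $u$ and avoids $v$.

Now suppose that $u\in I_v$. As $S$ is entangled, there is a node $w\in I_u$. It has the colour opposite to that of $u$, which is the colour of $v$. Hence $w\notin I_v$, and so $v$ is not an inner vertex of the path of $w$. But $u$ is an inner vertex of this path. Its initial segment therefore joins $0$ to $u$ and avoids $v$.
\end{proof}

We call the discs in $\partial N_v$ along which $1$-handles are attached the \emph{holes} of $v$. Let $\Sigma_v\subseteq\partial Y$ be the sphere $\partial N_v$ with the interiors of the holes removed. The hole at the last slit of the stem of $v$ is the \emph{stem hole}. Each thickened cap of $v$ contributes two discs to $\partial N_v$, its \emph{faces}. Every slit in the cap gives one hole in each of the two faces, and a face without its holes is a copy of the cap screen. Since $v$ is not free, \emph{each of the four faces of $v$ contains a hole}.

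\begin{lemma}\label{link}
If a simple closed curve in $\Sigma_v$ separates two holes in the sphere $\partial N_v$, then it is not null-homotopic in $Y$.
\end{lemma}
\begin{proof}
Let $c$ be such a curve. As $\Gamma$ has no loops, the two holes belong to two different edges at $v$. By Lemma \ref{conn}, these two edges lie on a common cycle of $\Gamma$. Represent this cycle by a closed curve $z$ in the interior of $N$ that meets $N_v$ in a single arc joining the two holes.

The curve $c$ bounds a properly embedded disc in $N_v$, and this disc separates the two ends of the arc. Hence $\lk(c,z)=\pm1$. Since $z$ is disjoint from $Y$, the curve $c$ is not null-homotopic in $Y$.
\end{proof}

\begin{corollary}\label{screen}
An essential curve in a sphere screen, or in either copy of a cap screen, is not null-homotopic in $Y$.
\end{corollary}
\begin{proof}
An essential curve in a copy of a cap screen encloses a hole within the corresponding face. It separates this hole from the stem hole, so Lemma \ref{link} applies.

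An essential curve in a sphere screen is homotopic to a slit circle, which is a meridian of a $1$-handle. Every $1$-handle has an end on some $N_v$ with $v\in V$. So the curve is homotopic in $Y$ to the boundary of a hole of $v$. As $v$ has more than one hole, Lemma \ref{link} applies again.
\end{proof}

\textbf{A minimal disc.} Suppose for a contradiction that Lemma \ref{incomp} fails. Among all properly embedded discs in $M$ that are transverse to the screens and whose boundary is an essential curve in the interior of $F^+$, choose a disc $D$ that meets the screens in as few components as possible. These components are circles, and arcs with both ends in $F^+$.

\begin{observation}\label{minimal}
Let $Z$ be a screen.
\begin{enumerate}[(i)]
\item Every circle of $D\cap Z$ is essential in $Z$.
\item No arc of $D\cap Z$ bounds a disc in $Z$ together with an arc of $\partial Z\cap F^+$.
\end{enumerate}
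\end{observation}
\begin{proof}
If (i) fails, choose a circle that bounds an innermost disc $\delta\subseteq Z$. Replace the subdisc of $D$ bounded by this circle with $\delta$ and push it off $Z$. The new disc has the same boundary as $D$ and meets the screens in fewer components, a contradiction.

If (ii) fails, choose an arc that cuts off an outermost such disc $\delta\subseteq Z$. By (i), the interior of $\delta$ is disjoint from $D$. Surgery of $D$ along $\delta$ gives two discs with boundaries in $F^+$, and each of them meets the screens in fewer components than $D$. The curve $\partial D$ is a band sum of their boundaries, so one of these boundaries is essential in $F^+$. This is again a contradiction.
\end{proof}

\begin{lemma}\label{arcs}
The disc $D$ meets the screens, and it meets them only in arcs.
\end{lemma}
\begin{proof}
Suppose that there is a circle of intersection, and take one that is innermost in $D$. It bounds a subdisc of $D$ whose interior misses all screens, so it is null-homotopic in $Y$. This contradicts Observation \ref{minimal}(i) and Corollary \ref{screen}.

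Now suppose that $D$ misses the screens. Then $D\subseteq Y$, and $\partial D$ is an essential curve in a single piece. By Observation \ref{pieces}, this is the head piece of some node $v$. An essential curve in a pair of pants is parallel to a boundary circle. So $\partial D$ separates the boundary circle that meets the stem hole from at least one of the other two. Each of those two circles bounds a face of $v$, and each face contains a hole. Thus $\partial D$ separates two holes of $v$, contradicting Lemma \ref{link}.
\end{proof}

We are now in a position to finish the argument.

\begin{proof}[Proof of Lemma \ref{incomp}]
By Lemma \ref{arcs}, there is an arc of intersection $\alpha$ that is outermost in $D$. Let $Z$ be the screen containing it. The arc $\alpha$ cuts off a subdisc $D'$ of $D$ that meets the screens only in $\alpha$. We have $\partial D'=\alpha\cup\beta$, where $\beta$ is an arc in a single piece $Q$. We regard $D'$ as a disc in $Y$. If $Z$ is a cap screen, we then read $Z$ as the copy that contains $\alpha$. There are four cases.

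\emph{Case 1: the ends of $\alpha$ lie on different boundary circles of $Z$.} By Observation \ref{pieces}, $Q$ is the rectangle inside an overhand ball and $Z$ is the sphere screen of that ball. So $\beta$ runs along the knotted band from one end to the other, and $\alpha$ closes it up along the sphere. Hence $\partial D'$ is a trefoil. This is impossible, as $D'$ is an embedded disc.

\emph{Case 2: both ends of $\alpha$ lie on one slit circle $s$, and $Q$ is a disc.} Let $\beta_0$ be the subarc of $s\cap F^+$ between the ends of $\alpha$. The arcs $\beta$ and $\beta_0$ are homotopic in $Q$ relative to their ends. So the simple closed curve $\alpha\cup\beta_0$ is null-homotopic in $Y$. By Observation \ref{minimal}(ii), it is essential in $Z$. This contradicts Corollary \ref{screen}.

\emph{Case 3: both ends of $\alpha$ lie on one slit circle $s$, and $Q$ is the head piece of a node $v$.} By Observation \ref{pieces}, $Z$ is a sphere screen and $s$ is the boundary of the stem hole of $v$. Since $Z$ is an annulus, $\alpha$ is parallel in $Z$ to an arc $\alpha_0\subseteq s$. By Observation \ref{minimal}(ii), $\alpha_0$ is not contained in $F^+$, so it contains $s\cap F^-$. The simple closed curve $\alpha_0\cup\beta$ lies in $\Sigma_v$ and is null-homotopic in $Y$.

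The arc $\beta$ divides the planar surface $\Sigma_v$ into two parts. Let $\Sigma'$ be the part containing $\alpha_0$. The set $F^-\cap\Sigma_v$ is a pair of pants that meets $\alpha_0$ and misses $\beta$, so it lies in $\Sigma'$. Two faces of $v$ are attached to this pair of pants, and they miss $\beta$ as well. Therefore $\alpha_0\cup\beta$ separates the holes in these faces from the stem hole. This contradicts Lemma \ref{link}.

\emph{Case 4: both ends of $\alpha$ lie on the outer circle of a cap screen.} Then $Q$ is the head piece of the node $v$ to which the cap belongs, and $\partial D'\subseteq\Sigma_v$. The arc $\alpha$ divides a face of $v$ into two discs. By Observation \ref{minimal}(ii), each of them contains a hole. The curve $\partial D'$ meets this face only in $\alpha$, so it separates these two holes. This contradicts Lemma \ref{link} once more.

Every case is impossible, so the disc $D$ does not exist.
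\end{proof}

\section{Proof of Lemma \ref{hard}}\label{sec4}

A \emph{monotone circuit} has input gates, each labelled true or false, and {\sc and}-gates and {\sc or}-gates with two predecessors each. One gate $o$ is its output. Goldschlager \cite{Gol77} proved that it is $\cP$-hard to decide whether $o$ evaluates to true.

Given a monotone circuit, we define a blocking system $S$ whose nodes are the gates.
\begin{itemize}
\item If $v$ is a true input, let $A_v=B_v=\emptyset$.
\item If $v$ is a false input, let $A_v=B_v=\{o\}$.
\item If $v$ is the {\sc and} of $g$ and $h$, let $A_v=B_v=\{g,h\}$.
\item If $v$ is the {\sc or} of $g$ and $h$, let $A_v=\{g\}$ and $B_v=\{h\}$.
\end{itemize}
The second rule feeds the output back into the circuit, so that a true output also releases the false gates.

\begin{observation}\label{circuit}
If $o$ evaluates to true, then $S$ is solvable. Otherwise $S$ has an entangled subsystem.
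\end{observation}
\begin{proof}
Suppose that $o$ is true. Delete the true gates in topological order. Each of them is free when its turn comes: a true {\sc and}-gate has lost both predecessors, and a true {\sc or}-gate has lost at least one. Now $o$ has been deleted, so all false inputs are free. We can therefore delete the false gates in topological order as well.

Suppose that $o$ is false, and let $W$ be the set of false gates. Then $o\in W$, every false {\sc and}-gate has a predecessor in $W$, and every false {\sc or}-gate has both predecessors in $W$. So for every $v\in W$, both $A_v$ and $B_v$ meet $W$. That is, $S[W]$ is entangled.
\end{proof}

It remains to make the system tidy.

\begin{proof}[Proof of Lemma \ref{hard}]
Let $S'$ be the blocking system with node set $V\times\mathbb Z_4$ and
\[
A_{(v,i)}=A_v\times\{i+1\},\qquad B_{(v,i)}=B_v\times\{i-1\}.
\]
These two sets are disjoint. Colouring $(v,i)$ by the parity of $i$ shows that $S'$ is tidy.

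For $W\subseteq V$, a node $(v,i)$ is free in $S'[W\times\mathbb Z_4]$ if and only if $v$ is free in $S[W]$. Hence a deletion in $S$ can be imitated by four deletions in $S'$, and an entangled subsystem of $S$ gives one of $S'$. By Observations \ref{core} and \ref{circuit}, $S'$ is solvable if and only if $o$ evaluates to true. The sets of $S'$ can be read off from the circuit one node at a time, so the reduction uses logarithmic space.
\end{proof}

\section{Proof of Lemma \ref{build}}\label{sec5}

Let $S$ be a tidy blocking system with node set $\{1,\dots,n\}$. We draw a graph with crossings in the plane and then thicken it to a surface. The caps will be tall columns, and the stems will cross them in rows.

\vspace{.3cm}

\textbf{The heads.} For a node $v$, let $\Delta^A_v$ and $\Delta^B_v$ be the translates by $(-10v,0)$ of the discs
\[
\big([0,3]\times[-3,-1]\big)\cup\big([0,1]\times[-1,n+1]\big)
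\qquad\text{and}\qquad
[2,4]\times[-4,n+1].
\]
Their boundary circles cross in two points, the translates of $(2,-3)$ and $(2,-1)$. We make the first point a vertex of degree four. We make the second a crossing at which $\partial\Delta^A_v$ passes over $\partial\Delta^B_v$.

\vspace{.3cm}

\textbf{The base and the stems.} Draw the segment from $(-10n-5,0)$ to $(-10n-5,n+1)$. For each node $u$, draw the polygonal path through the points
\[
(-10n-5,\,u),\quad (u,\,u),\quad (u,\,-4-u),\quad (-10u+1,\,-4-u),\quad (-10u+1,\,-3).
\]
It starts on the segment and ends on $\partial\Delta^A_u$. These paths are nested, so they are pairwise disjoint.

The first leg of the path of $u$ crosses each circle $\partial\Delta^A_v$ twice. At the left crossing the path goes over the circle. At the right crossing it goes under the circle if $u\in A_v$, and over it otherwise. We treat the circles $\partial\Delta^B_v$ in the same way, using the sets $B_v$. The path has no other crossings with the circles. Finally, we tie a small overhand knot with three crossings next to each of the two ends of each path.

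\vspace{.3cm}

Let $F$ be the surface obtained by replacing every edge of this drawing with a narrow band parallel to the plane, and let $K=\partial F$.

\begin{observation}
The surface $F$ is a realisation of $S$.
\end{observation}
\begin{proof}
The thickened segment is the base, and the thickened paths are the stems. The thickened circles $\partial\Delta^A_v$ and $\partial\Delta^B_v$ are two annuli that overlap in a square at their common vertex. Their union $T_v$ is a once-punctured torus.

Keep the base and the tori close to height $0$. Let $R^A_v$ be a shallow dome above $\Delta^A_v$, and let $R^B_v$ be a shallow bowl below $\Delta^B_v$. Since $\partial\Delta^A_v$ is the upper strand at the only crossing of the two circles, these discs are caps for $T_v$.

Let a stem run at height $1$ where it passes over a circle and at height $-1$ where it passes under one. If it goes over both sides of a column, it stays above the cap. If it goes over the left side and under the right side, it descends through the cap exactly once, and it rises again outside the column. This gives (R1) and (R2). The small overhand knots give (R3).
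\end{proof}

\begin{proof}[Proof of Lemma \ref{build}]
Each crossing of the drawing gives four crossings of $K$, so we obtain a diagram of $K$ with $O(n^2)$ crossings. After enlarging the picture by a constant factor, we may draw this diagram along the lines of a square grid of side $O(n)$. Its shape near a given grid point is determined by arithmetic on the coordinates of the point and at most one test of the form $u\in A_v$ or $u\in B_v$. A machine with logarithmic space can thus list the crossings and follow each strand to the next crossing. So it can output the diagram.

We turn to the branched cover. Lift the diagram to a cycle in the $1$-skeleton of a box of unit cubes of size $O(n)\times O(n)\times3$. The cycle stays in the interior of the box and runs at height $1$, except that it rises to height $2$ at the overcrossings. We call this cycle $K$ again.

Define a set $C$ of unit squares as the sum modulo $2$ of the following:
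\begin{itemize}
\item for each horizontal edge of $K$, the vertical squares between this edge and the bottom of the box;
\item the squares in the bottom of the box around which the projection of $K$ has odd winding number.
\end{itemize}
Modulo $2$, the boundary of the first family is the sum of $K$ and its projection, and the boundary of the second family is the projection. Hence $\partial C=K$ modulo $2$. The parity of a winding number is found by counting the edges that cross a ray. So membership in $C$ can be decided in logarithmic space.

Glue a second copy of the box to the first along their boundaries and take the barycentric subdivision. This gives a simplicial triangulation of $\Sph$ in which each vertex lies in a bounded number of tetrahedra. Moreover, every simplex with all its vertices in $K$ is contained in $K$. Now take two copies of each tetrahedron. For each triangle, glue the copies of the two tetrahedra containing it crosswise if the triangle lies in $C$, and without swapping otherwise. A loop in the complement of $K$ changes sheets if and only if it crosses $C$ an odd number of times, that is, if and only if its linking number with $K$ is odd. So the result is $\Sigma(K)$.

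This is a simplicial complex. Indeed, a simplex of $K$ has a single lift. Any other simplex has a vertex outside $K$, and its two lifts contain different lifts of this vertex. Finally, which copies of a vertex are identified depends only on the boundedly many tetrahedra around it. Hence the list of tetrahedra of $\Sigma(K)$ can be written down in logarithmic space.
\end{proof}

\section{Conclusion}\label{sec6}

We have encoded the evaluation of a monotone circuit in a knot that is trivial exactly when the circuit outputs true. As a result, recognising the unknot and recognising the $3$-sphere are both $\cP$-hard. We end with three questions suggested by the proof.

The diagrams of Section \ref{sec5} contain large grids, so they have large tree-width.

\begin{question}
Is Unknot Recognition in $\cNC$ for diagrams of bounded tree-width?
\end{question}

Lemma \ref{incomp} shows that a realisation of a tidy and entangled system is incompressible, which is weaker than having minimal genus.

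\begin{question}
Is the genus of the boundary of a realisation of a tidy blocking system equal to the number of nodes that remain when no free node is left?
\end{question}

Our surfaces compute the least fixed point of a monotone map. Nesting least and greatest fixed points leads to parity games, which, like Unknot Recognition, lie in both $\cNP$ and co-$\cNP$.

\begin{question}
Can parity games be reduced in polynomial time to Unknot Recognition or to Sphere Recognition?
\end{question}

\end{document}
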